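\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\sffamily\bfseries Exponential lower bounds for arboreal images from the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d\geq 2$ over a number field $K$, and let $\alpha\in K$ have infinitely many iterated preimages. Write $D_N(f,\alpha)$ for the degree of $K(f^{-N}(\alpha))$ over $K$.

Pagano proved that $D_N(f,\alpha)$ grows at least exponentially for post-critically finite $f$, assuming GRH, and for post-critically infinite unicritical $f$. For general $f$ this follows from Baker's work on dynamical Green's functions, and it was proved by Dinh and Yap through quantitative equidistribution.

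We give a short, elementary and unconditional proof that
$$D_N(f,\alpha)\geq c(f,\alpha)\cdot d^N/N$$
for all such $f$ and $\alpha$. It consists in taking the norm of one determinant, whose entries are difference quotients of an iterate of $f$ and are bounded by the chain rule.
\end{abstract}

\section{Introduction}
A basic problem of arithmetic dynamics is to show that iterated preimages generate large fields. Let $K$ be a number field, let $f\in K[x]$ have degree $d\geq 2$, and let $\alpha\in K$. We write $f^N$ for the $N$-th iterate of $f$ and put
$$K_N(f,\alpha):=K(f^{-N}(\alpha)),\qquad G_N(f,\alpha):=\mathrm{Gal}(K_N(f,\alpha)/K).$$
The order of the \emph{arboreal Galois group} $G_N(f,\alpha)$ is the degree $D_N(f,\alpha):=[K_N(f,\alpha):K]$. It can only be unbounded if the set $T_\infty(f,\alpha):=\bigcup_{N\geq 0}f^{-N}(\alpha)$ is infinite.

\begin{definition}
The pair $(f,\alpha)$ is \emph{exceptional} if $T_\infty(f,\alpha)$ is finite. The polynomial $f$ is \emph{post-critically finite} (\emph{PCF}) if every zero of $f'$ has finite forward orbit, and \emph{post-critically infinite} otherwise.
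\end{definition}

Pagano obtained exponential lower bounds for $\#G_N(f,\alpha)$ in two cases, by two methods. For non-exceptional pairs with $f$ PCF he assumed GRH and used the effective Chebotarev theorem \cite[Theorem 1.2]{Pagano}. For post-critically infinite $f=x^d-c$ he used a consequence of Siegel's theorem to find a prime modulo which $0$ is periodic, and constructed roots of unity in the residue fields above it \cite[Theorem 1.3]{Pagano}.

Two unconditional approaches cover all polynomials. Dinh and Yap \cite[Theorem 1.2]{DY} prove exponential growth for polarized endomorphisms of smooth projective varieties, using the quantitative equidistribution theorem of \cite{Yap}. In dimension one there is a shorter route, through earlier work of Baker. By \cite[Theorem 1.14]{Baker}, there is $A>0$ such that an extension of $K$ of degree $D\geq 2$ over $\Q$ contains $O(D\log D)$ points of canonical height at most $A/D$. The points of $f^{-N}(\alpha)$ have canonical height $O(d^{-N})$, and counting them leads to the following statement.

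\begin{theorem}\label{main}
Let $K$ be a number field, let $f\in K[x]$ have degree $d\geq 2$, and let $\alpha\in K$ be such that $(f,\alpha)$ is not exceptional. Then there is a constant $c(f,\alpha)>0$ with
$$\#G_N(f,\alpha)\geq c(f,\alpha)\cdot\frac{d^N}{N}$$
for every $N\in\Z_{\geq 1}$.
\end{theorem}

The contribution of this paper is therefore the proof rather than the statement. It quotes nothing beyond the Vandermonde determinant and the first properties of algebraic integers. Both theorems of Pagano follow at once, the first without GRH.

\begin{corollary}\label{cor}
Let $K$ be a number field, let $f\in K[x]$ have degree at least $2$, and let $\alpha\in K$. Suppose either that $f$ is PCF and $(f,\alpha)$ is not exceptional, or that $f$ is post-critically infinite. Then $G_N(f,\alpha)$ is trivial for only finitely many $N$, and there is a constant $c'(f,\alpha)>0$ such that
$$\#G_N(f,\alpha)\geq\exp(c'(f,\alpha)\cdot N)$$
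for every other $N$.
\end{corollary}

In \cite{Pagano} this inequality is stated for all $N\geq 1$. It has to be read either as above or with a multiplicative constant, which is what the proofs there give. Indeed $G_1(f,\alpha)$ is trivial over $\Q$ for the pairs $(x^2,4)$ and $(x^2+1,2)$.

Since $\#G_N(x^d,1)\leq d^N$, the base $d$ in Theorem \ref{main} is optimal. For comparison, the proofs in \cite{Pagano} yield bounds of order $d^{(1/2-\epsilon)N}$ in the PCF case and $d^{N/n_0}$ in the unicritical case, where $n_0$ is the period of $0$ modulo the auxiliary prime. Theorem \ref{main} is stronger except when $n_0=1$, where it is weaker by the factor $N$.

\subsection{Outline of the proof}
The set $T_\infty(f,\alpha)$ is bounded in $\C$ (Proposition \ref{bounded}), and more than $d^{N-1}$ of its points lie in $K_N(f,\alpha)$ (Proposition \ref{many}). So for some $n=N-O(1)$ we can find $m=d^n$ of these points, $x_1,\dots,x_m$, in one small disc. We consider
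$$\det\left(\frac{f^n(x_i)-f^n(x_j)}{x_i-x_j}\right)_{1\leq i,j\leq m},$$
with derivatives on the diagonal. Up to a power of the leading coefficient of $f$, it equals $\pm\prod_{i\neq j}(x_i-x_j)$ (Proposition \ref{det}). Hence it is non-zero and of size at most $2^{-m(m-1)}$. By the chain rule each entry is a product of $n$ bounded factors, so the conjugates and the denominator of the determinant are only $\exp(O(nm))$. Taking the norm gives $D_N(f,\alpha)\gg m/n$.

The closest earlier argument is Baker's \cite{Baker}. We take from it the plan of clustering points at one archimedean place and estimating the product of their differences. Baker credits the clustering to Hindry and Silverman. His estimate for the product extends those of Mahler \cite{Mahler} and Benedetto \cite[Lemma 4.1]{Benedetto}. Following \cite{BR}, he builds a basis of polynomials out of products of iterates, computes the determinant of the change of basis, and deduces an inequality for the Green's function at each place. These inequalities are then summed and compared with canonical heights.

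The simplification is to use the matrix of difference quotients instead. It requires no auxiliary basis, which \cite{Baker,Benedetto} need even for polynomials, and the proof has no Green's functions, heights or non-archimedean estimates. Proposition \ref{det} itself is a classical fact about B\'ezout and Loewner matrices (for the former, see for instance \cite{CD}). We are not aware of an earlier application of it to the iterates of a polynomial.

\section{Proof of Theorem \ref{main}}
We regard all algebraic numbers as complex numbers. Write $f=\sum_{i=0}^d a_ix^i$, and abbreviate $T:=T_\infty(f,\alpha)$ and $K_N:=K_N(f,\alpha)$. For a polynomial $F$, the difference quotient
$$Q_F(x,y):=\frac{F(x)-F(y)}{x-y}$$
is a polynomial in $x$ and $y$. Telescoping gives the chain rule
\begin{equation}\label{chain}
Q_{f^n}(x,y)=\prod_{r=0}^{n-1}Q_f\bigl(f^r(x),f^r(y)\bigr).
\end{equation}
This is an identity of polynomials, so it also holds when $x=y$. We first bound its factors.

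\begin{proposition}\label{bounded}
The set $T$ is bounded in $\C$. Moreover there are integers $B\geq q\geq 1$ such that, for all $x,y\in T$, the number $q\,Q_f(x,y)$ is an algebraic integer whose conjugates all have absolute value at most $B$.
\end{proposition}
\begin{proof}
For an embedding $\sigma:K\to\C$, let $f^\sigma$ be obtained by applying $\sigma$ to the coefficients of $f$. As $d\geq 2$, there is $R\geq\max_\sigma|\sigma(\alpha)|$ such that $|z|>R$ implies $|f^\sigma(z)|>R$ for every $\sigma$. Any conjugate of a point of $T$ is sent to $\sigma(\alpha)$ by an iterate of $f^\sigma$, for some $\sigma$. It therefore has absolute value at most $R$.

Next choose $t\in\Z_{\geq 1}$ such that $t\alpha$, $t/a_d$ and all $ta_i/a_d$ are algebraic integers. The equation
$$(tx)^d+\sum_{i<d}\frac{t^{d-i}a_i}{a_d}\,(tx)^i=\frac{t^{d-1}}{a_d}\cdot tf(x)$$
shows that $tx$ is an algebraic integer whenever $tf(x)$ is. By induction, $tx$ is an algebraic integer for all $x\in T$.

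Thus the points of $T$ have uniformly bounded conjugates and a common denominator. The same then holds for the values on $T\times T$ of the fixed polynomial $Q_f\in K[x,y]$.
\end{proof}

For $N\geq 1$ put $X_N:=f^{-N}(\alpha)\cup f^{-(N-1)}(\alpha)$, a subset of $K_N$. The following count is standard.

\begin{proposition}\label{many}
If $f^{-1}(\alpha)\neq\{\alpha\}$, and in particular if $(f,\alpha)$ is not exceptional, then $\#X_N>d^{N-1}$ for all $N\geq 1$.
\end{proposition}
\begin{proof}
The hypothesis gives $\#X_1\geq 2$, and we have $X_{N+1}=f^{-1}(X_N)$. A root of $f-\beta$ of multiplicity $e$ is a root of $f'$ of multiplicity $e-1$, and $f'$ has degree $d-1$. Hence $\#X_{N+1}\geq d\cdot\#X_N-(d-1)$, that is, $\#X_{N+1}-1\geq d\,(\#X_N-1)$.
\end{proof}

The last ingredient is the classical determinant identity.

\begin{proposition}\label{det}
Let $F\in\C[x]$ have degree $m\geq 1$ and leading coefficient $b$. Then for all $x_1,\dots,x_m\in\C$ we have
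$$\det\bigl(Q_F(x_i,x_j)\bigr)_{1\leq i,j\leq m}=\pm\, b^m\prod_{i\neq j}(x_i-x_j).$$
\end{proposition}
\begin{proof}
Write $F=\sum_r b_rx^r$, with $b_r=0$ for $r>m$. Then $Q_F(x,y)=\sum_{r,s=0}^{m-1}b_{r+s+1}x^ry^s$. So our matrix is $VHV^{\top}$, where $V:=(x_i^r)$ is the Vandermonde matrix and $H:=(b_{r+s+1})$. The matrix $H$ has $b$ along its antidiagonal and zeros below it, so $\det H=\pm b^m$. Finally $(\det V)^2=\pm\prod_{i\neq j}(x_i-x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q$ and $B$ from Proposition \ref{bounded} and put $\rho:=|a_d|^{1/(d-1)}$. Since $T$ is bounded, we can fix an integer $k\geq 1$ such that $T$ is covered by $d^{k-1}$ discs of diameter $1/(2\rho)$. It suffices to treat $N>k$. Put $n:=N-k$ and $m:=d^n$. By Proposition \ref{many}, one of the discs contains $m$ distinct points $x_1,\dots,x_m$ of $X_N$. Define
$$\Delta:=\det\bigl(q^n\,Q_{f^n}(x_i,x_j)\bigr)_{1\leq i,j\leq m}\in K_N.$$

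The points $f^r(x_i)$ with $r<n$ lie in $T$. By \eqref{chain} and Proposition \ref{bounded}, each entry of the matrix is an algebraic integer whose conjugates have absolute value at most $B^n$. Hence $\Delta$ is an algebraic integer, and for every embedding $\sigma:K_N\to\C$ we have
\begin{equation}\label{all}
|\sigma(\Delta)|\leq m!\,B^{nm}\leq(dB)^{nm}.
\end{equation}

The polynomial $f^n$ has degree $m$, and its leading coefficient $a_d^{1+d+\dots+d^{n-1}}$ has absolute value $\rho^{m-1}$. So Proposition \ref{det} gives
\begin{equation}\label{one}
0<|\Delta|=q^{nm}\prod_{i\neq j}\bigl(\rho\,|x_i-x_j|\bigr)\leq 2^{-m(m-1)}(dB)^{nm}.
\end{equation}

Let $D:=[K_N:\Q]$. We use \eqref{one} for the inclusion $K_N\subset\C$ and \eqref{all} for the other $D-1$ embeddings. As the norm of $\Delta$ is a non-zero integer, we get
$$1\leq|\mathrm{N}_{K_N/\Q}(\Delta)|\leq 2^{-m(m-1)}(dB)^{nmD},$$
that is, $m-1\leq nD\log_2(dB)$. Since $m-1\geq d^{N-k}/2$ and $n\leq N$, we conclude that
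\[
\#G_N(f,\alpha)=\frac{D}{[K:\Q]}\geq\frac{1}{2d^k\,[K:\Q]\log_2(dB)}\cdot\frac{d^N}{N}.\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor}}
If $(f,\alpha)$ is exceptional, then $f^{-1}(\alpha)=\{\alpha\}$ by Proposition \ref{many}. This means that $f=a_d(x-\alpha)^d+\alpha$, which is PCF. So under either hypothesis of the corollary the pair is not exceptional, and Theorem \ref{main} gives
$$\liminf_{N\to\infty}\frac{\log\#G_N(f,\alpha)}{N}\geq\log d>0.$$
Hence only finitely many terms of this sequence vanish, and the remaining terms have a positive infimum, which we take as $c'(f,\alpha)$.\qed

\end{document}
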